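\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\Prob}{Prob}

\begin{document}
\title[Big wreath products and sieve weights]{Harmonic analysis on big wreath products and the spectral decomposition of sieve weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Wreath products, generalized regular representations, $z$-measures, Whittaker kernel, sieve weights, parity problem}

\begin{abstract}
Let $G$ be the Galois group of a finite extension of $\mathbb{Q}$. Functions of the sizes and Frobenius classes of the prime factors of an integer $n\le x$ correspond, as $x\to\infty$, to invariant vectors in a generalized regular representation of the big wreath product $G\sim S(\infty)$. We prove that the spectral decomposition of this representation solves the least squares problem of sieve theory. For every $0<\delta<1$, the orthogonal projection onto the divisor sums of level $x^\delta$, with arbitrary coefficients, converges to the spectral projection onto the part of the Thoma set where $\alpha_1>1-\delta$. Divisor sums twisted by Artin $L$-functions and their reciprocals give the other leading Thoma parameters.

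The result is unconditional. It shows that the distance from the divisor function $d_z$, or from the indicator function of sums of two squares, to the sieve weights of any level is governed by the Whittaker kernel. It also gives the complete list of Frobenian multiplicative functions of positive mean square on the primes that are invisible to sieves of all levels below $1$.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Preliminaries and formulation of the problem}
The two-sided regular representation of the infinite symmetric group $S(\infty)$ admits no nontrivial decomposition. Kerov, Olshanski and Vershik \cite{KOV} deformed it into a family of reducible representations $T_z$. Their decomposition leads to probability measures $P_z$ on the Thoma set
$$
\Omega=\Bigl\{\alpha_1\ge\alpha_2\ge\dots\ge0,\ \beta_1\ge\beta_2\ge\dots\ge0:\ \sum_i(\alpha_i+\beta_i)\le1\Bigr\},
$$
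which Borodin and Olshanski \cite{BO} described by the Whittaker kernel. Strahov \cite{S} carried this theory over to the big wreath products $G\sim S(\infty)$, where $G$ is a finite group.

The cycles of a permutation are a model for the prime factors of an integer. If $G$ is a Galois group, the types of the cycles of an element of $G\sim S(M)$ model the Frobenius classes of these primes. For the commutative part of the theory, the Ewens measures and the Poisson--Dirichlet distributions, the analogy is well established. Gorodetsky and Rodgers \cite{GR} found evidence that it extends to the noncommutative part. They met the measures $P_z$ in a variance problem for polynomials over large finite fields, and conjectured the same answer for the integers.

We show that the spectral measures do govern a basic problem about the integers. A \emph{sieve weight of level} $x^\delta$ is a function $n\mapsto\sum_{d\mid n,\,d\le x^\delta}\nu(d)$. Given an arithmetic function $f$, we ask for
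\begin{equation}\label{problem}
\min_{\nu}\ \sum_{n\le x}\Bigl|f(n)-\sum_{d\mid n,\ d\le x^\delta}\nu(d)\Bigr|^2\Big/\sum_{n\le x}|f(n)|^2 .
\end{equation}
A sequence is orthogonal to all sieve weights exactly when its sum over the multiples of each $d\le x^\delta$ vanishes. Adding such a sequence to another one does not change the data available to a sieve. Thus \eqref{problem} is the proportion of $f$ that sieves of level $x^\delta$ cannot see, and it quantifies the parity problem.

If $\delta<1/2$, the quadratic form in \eqref{problem} can be diagonalized asymptotically by Selberg's method. If $\delta>1/2$, two moduli usually have no common multiple below $x$, and that method does not apply. The goal of this paper is to solve the problem for all $\delta<1$.

\subsection{Summary of results}
\subsubsection{Arithmetic functions as invariant vectors}
Let $f$ be multiplicative, with $f(p)=z(\mathrm{Frob}_p)$ for a nonzero class function $z$ on a Galois group $G$. Let $V$ be a bounded, almost everywhere continuous statistic of the relative sizes and Frobenius classes of the prime factors of $n$. We attach to the product $fV$ an invariant vector of the generalized regular representation $T_z$ of $G\sim S(\infty)$. This vector has a spectral measure $P_V$ on the generalized Thoma set.

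\subsubsection{The projection onto sieve weights}
The main result is Theorem \ref{main}. It expresses through $P_V$ the distance from $fV$ to the sieve weights of any level, including weights twisted by Artin $L$-functions. In the simplest case, let $d_z(n)$ be the coefficients of $\zeta(s)^z$, where $z\in\mathbb{C}\setminus\{0\}$. Then for all $0<\delta<1$ the quantity \eqref{problem} with $f=d_z$ tends to
$$
P_z\{\alpha_1\le1-\delta\}.
$$
No bound is imposed on the coefficients $\nu(d)$, and no hypothesis on zeros of $L$-functions is used.

\subsubsection{Explicit formulas and the parity problem}
For $V=1$ and nonintegral parameters, the limit is determined by a product of Fredholm determinants of Whittaker kernels (Corollary \ref{explicit}). Corollary \ref{parity} gives a dichotomy. If the mean value of $f$ on the primes is one of $0,-1,-2,\dots$, then $f$ is asymptotically orthogonal to all sieve weights of each level $x^\delta$, $\delta<1$. For every other mean value, the limit of \eqref{problem} tends to $0$ as $\delta\to1$.

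\subsubsection{The method}
We transfer class functions on $G\sim S(M)$ to the integers by an asymptotic contraction (Section \ref{transfer}). Characters whose diagrams have a long row go to sieve weights, up to a small error (Section \ref{upper}). In the other direction, we find many finite sets of integers whose divisibility structure copies the cycle structure of a finite wreath product. On these sets, characters without long rows are \emph{exactly} orthogonal to all sieve weights (Section \ref{lower}). This exactness is what permits arbitrary coefficients and levels above $\sqrt x$.

\subsection{Remarks on related works}
\subsubsection{}
The finite model of our problem is due to Rodgers \cite{R}. For polynomials of fixed degree over a large finite field, he identified short divisor sums with the characters of the symmetric group that have a long first row. Wreath products describe Frobenius classes in that setting in \cite{BGKS}.

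\subsubsection{}
For $d_z$ and for sums of two squares, our limits are the functions in the variance conjectures of \cite{GR}, which extend those of \cite{KRRR} for integral $z$. We do not prove those conjectures.

\subsubsection{}
Mean squares of particular weights of level above $\sqrt x$ were evaluated by Graham \cite{Gr}, and moments of sieve weights are compared with their analogues for permutations in \cite{GKM}. Sequences that satisfy the sieve axioms at a fixed level but have unexpected factorization statistics were constructed by Ford \cite{F} and by Ford and Maynard \cite{FM}. We know of no published determination of \eqref{problem} for $\delta>1/2$, apart from cases such as $d_2$ where the limit vanishes. Our theorem assumes $z\ne0$, so it does not cover functions supported on primes.

\subsubsection{}
For trivial $G$, the Poisson--Dirichlet limit in Proposition \ref{shape} is a case of a theorem of Elboim and Gorodetsky \cite{EG}. The truncation in Section \ref{upper} follows the idea of Bombieri's asymptotic sieve \cite{B}.

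\section{Invariant vectors and their spectral measures}
\subsection{The representation $T_z$}
Let $G$ be a finite group, $G_*$ its set of conjugacy classes, and $G^*$ its set of irreducible characters. Put $G_M=G\sim S(M)$ and $G_\infty=G\sim S(\infty)$. We regard a cycle $B$ of $\sigma\in G_M$ as a subset of $\{1,\dots,M\}$. Its \emph{type} $c_B\in G_*$ is the class of its cycle-product, and $\ell(\sigma)$ is the number of cycles. A class function $\varphi$ depends only on the lengths $k=(k_1,\dots,k_\ell)$ and types $c=(c_1,\dots,c_\ell)$ of the cycles, and we also write it as $\varphi(k,c)$. The symbol $\E_\sigma$ denotes the uniform average over a finite group.

The canonical projection $G_{M+1}\to G_M$ of \cite[Section 2.2]{S} removes the last point from its cycle and preserves types. Each element of $G_M$ has $|G|$ preimages for each of the $M$ places where $M+1$ can be inserted into a cycle. It also has $|c|$ preimages in which $M+1$ is a fixed point of type $c$.

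Fix a class function $z$ on $G$, and put
$$
t=\frac1{|G|}\sum_{g\in G}|z(g)|^2,\qquad \xi_M(\sigma)=\prod_Bz(c_B),\qquad
\|\varphi\|_M^2=\frac{M!}{(t)_M}\,\E_\sigma|\varphi(\sigma)|^2 .
$$
We assume $t>0$. To pass from functions on $G_M$ to functions on $G_{M+1}$, compose with the canonical projection, and multiply by $z(c)$ if $M+1$ is a fixed point of type $c$. This map is an isometry and commutes with $G_M\times G_M$. The inductive limit is the generalized regular representation $T_z$ of $G_\infty\times G_\infty$, see \cite[Theorem 6.3]{S}. We allow $z$ to have zeros; the intertwining relation is polynomial in $z$, so it remains valid.

\subsection{Invariant vectors}
The weights $|\xi_M|^2$ define the Ewens measures on the groups $G_M$, and hence a random virtual permutation $(\sigma_M)_{M\ge1}$. Its cycles form an Ewens partition with parameter $t$. Their types are independent, and equal $c$ with probability $|z(c)|^2|c|/(t|G|)$.

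Let $\overline\nabla$ be the compact space of collections $\eta=(\eta_1^c\ge\eta_2^c\ge\dots\ge0;\ \eta^c)_{c\in G_*}$ with $\sum_i\eta^c_i\le\eta^c$ and $\sum_c\eta^c=1$. By Kingman's theorem \cite{K}, the normalized cycle lengths of $\sigma_M$, sorted by type, converge almost surely to a point $\eta\in\overline\nabla$ with $\sum_{c,i}\eta_i^c=1$. Its law $PD_z$ is the multiple Poisson--Dirichlet distribution of \cite[Section 5.3]{S}. Given $\eta$, the cycles of $\sigma_M$ are obtained by throwing $M$ independent points into boxes of sizes $\eta_i^c$ and types $c$.

For a class function $U$ on $G_M$, let $\widehat U(\eta)$ be its mean under this sampling. It is a polynomial in the continuous functions $\eta^c$ and $\sum_i(\eta_i^c)^r$, $r\ge2$, and every monomial in these functions arises in this way. So the functions $\widehat U$ span a dense subspace of $C(\overline\nabla)$.

By a \emph{statistic} we mean a bounded Borel function $V$ on $\overline\nabla$ that is continuous $PD_z$-almost everywhere. Let $V_M$ be the conditional expectation of $V(\eta)$ given $\sigma_M$, set equal to zero on null classes, and put
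$$
\phi_M=V_M\,\xi_M .
$$
In the space of $T_z$ we have $\|\phi_M-\phi_{M'}\|^2=\E|V_M-V_{M'}|^2$. By martingale convergence, $\phi_M$ tends to a vector $\zeta_V$. It is invariant under the diagonal subgroup, and $\|\zeta_V\|^2=\int|V|^2\,dPD_z$.

\subsection{Spectral measures}
The extreme characters $\chi^\omega$ of $G_\infty$ are indexed by the generalized Thoma set $\Omega(G)$. Its points are collections $\omega=(\alpha^\gamma,\beta^\gamma,\pi^\gamma)_{\gamma\in G^*}$ with $\sum_i(\alpha_i^\gamma+\beta_i^\gamma)\le\pi^\gamma$ and $\sum_\gamma\pi^\gamma=1$. Every central positive definite function is a unique mixture of them, see \cite{HH} and \cite[Section 9]{S}. The \emph{spectral measure} $P_V$ is the finite measure defined by
$$
\langle T_z(g,e)\zeta_V,\zeta_V\rangle=\int_{\Omega(G)}\chi^\omega(g)\,P_V(d\omega),\qquad g\in G_\infty .
$$

The irreducible characters $\chi^\Lambda$ of $G_M$ are indexed by multiple partitions $\Lambda=(\lambda^\gamma)_{\gamma\in G^*}$ of $M$. We use the letter $\rho$ for the class functions $\pm\gamma$, $\gamma\in G^*$, and set
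$$
\omega_{\gamma}=\alpha_1^\gamma,\qquad\omega_{-\gamma}=\beta_1^\gamma,\qquad
\Lambda_\gamma=\lambda^\gamma_1,\qquad\Lambda_{-\gamma}=(\lambda^\gamma)'_1 .
$$
Fix a nonempty set $R$ of such functions $\rho$, and a vector $\kappa=(\kappa_\rho)\in(0,1)^R$. We write $\omega\le\kappa$ if $\omega_\rho\le\kappa_\rho$ for all $\rho\in R$, and $\omega<\kappa$ if all these inequalities are strict. On class functions on $G_M$, let $\Pi^\kappa$ be the orthogonal projection onto the span of those $\chi^\Lambda$ for which $\Lambda_\rho\le\kappa_\rho M$ for all $\rho\in R$.

\begin{lem}\label{LLN}
As $M\to\infty$, all limit points of $\|\Pi^\kappa\phi_M\|_M^2$ lie between $P_V\{\omega<\kappa\}$ and $P_V\{\omega\le\kappa\}$.
\end{lem}
\begin{proof}
Since $\phi_M\to\zeta_V$, we may replace the squared norms of the isotypic components of $\phi_M$ under $G_M\times\{e\}$ by those of $\zeta_V$. These form the mixture, with respect to $P_V$, of the measures on multiple partitions attached to the $\chi^\omega$. By \cite[Theorem 9.2]{S}, for fixed $\omega$ the sizes $|\lambda^\gamma|$ are multinomial with parameters $\pi^\gamma$. Given the sizes, $\lambda^\gamma$ has the law attached to the Thoma parameters $(\alpha^\gamma,\beta^\gamma)/\pi^\gamma$. The Vershik--Kerov law of large numbers \cite{VK} gives $\Lambda_\rho/M\to\omega_\rho$ in probability, and the claim follows.
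\end{proof}

\section{The main theorem}
From now on, $G$ is the Galois group of a finite Galois extension of $\mathbb{Q}$. Let $c_p\in G_*$ be the Frobenius class of a prime $p$, chosen arbitrarily if $p$ ramifies. A multiplicative function $f$ is \emph{Frobenian with parameter} $z$ if $f(p)=z(c_p)$ for all but finitely many $p$, and $|f(p^j)|\le(j+1)^C$ for some $C$. We fix such an $f$, and use the norm
$$
\|F\|_x^2=\frac1{S(x)}\sum_{n\le x}|F(n)|^2,\qquad S(x)=\sum_{n\le x}|f(n)|^2 ,
$$
and the corresponding distance $\dist_x$.

The \emph{shape} $\sh n\in\overline\nabla$ of $n>1$ is the list of the numbers $\log p/\log n$, over the prime factors of $n$ with multiplicity, sorted by the classes $c_p$. The coordinate $\eta^c$ is the sum of the entries of class $c$. The shape of $1$ is arbitrary. For a statistic $V$ put
$$
F_V(n)=f(n)\,V(\sh n).
$$

Let $b_{\pm\gamma}(n)$ be the Dirichlet coefficients of $L(s,\gamma)^{\pm1}$, where $L(s,\gamma)$ is the Artin $L$-function. Thus $b_\rho$ is multiplicative, $b_\rho(p)=\rho(c_p)$ for unramified $p$, and $|b_\rho(p^j)|\le(j+1)^{|G|}$. The functions $b_\rho$ and $b_{-\rho}$ are inverse under Dirichlet convolution. Define the space of sieve weights
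$$
\cT_x=\Bigl\{\sum_{\rho\in R}\nu_\rho*b_\rho:\ \nu_\rho\text{ is any complex function supported on }[1,x^{1-\kappa_\rho}]\Bigr\}.
$$
We regard it as a space of functions on $[1,x]$. If $R$ consists of the trivial character and $\kappa=1-\delta$, this is the space in \eqref{problem}.

\begin{thm}\label{main}
For every statistic $V$ and every $\kappa\in(0,1)^R$,
$$
P_V\{\omega<\kappa\}\le\liminf_{x\to\infty}\dist_x(F_V,\cT_x)^2
\le\limsup_{x\to\infty}\dist_x(F_V,\cT_x)^2\le P_V\{\omega\le\kappa\}.
$$
\end{thm}

The two bounds agree unless some $\kappa_\rho$ is an atom of the law of $\omega_\rho$. For $V=1$ they always agree, see Section \ref{formulas}. By polarization, the theorem also gives the limits of the matrix elements of the orthogonal projection onto $\cT_x$ between different functions $F_V$.

The proof occupies Sections \ref{rows}--\ref{proofmain}. Throughout, $x\to\infty$ first and $M\to\infty$ afterwards. Constants may depend on $f$ and on the field. We write $F\approx F'$ if $\|F-F'\|_x\to0$ as $x\to\infty$ with all other parameters fixed.

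\section{Long rows and long columns}\label{rows}
The induction product of class functions $\varphi$ on $G_m$ and $\psi$ on $G_j$ is
$$
(\varphi\circ\psi)(\sigma)=\sum_A\varphi(\sigma|_A)\,\psi(\sigma|_{A^c}),
$$
where $A$ runs over the unions of cycles of $\sigma$ of total size $m$. For the uniform inner products, the adjoint of multiplication by $\varphi$ is
$$
(\varphi^\perp\psi)(\sigma)=\E_{\tau\in G_m}\overline{\varphi(\tau)}\,\psi(\sigma\sqcup\tau).
$$
The characteristic map identifies this algebra with a tensor product of algebras of symmetric functions, one for each $\gamma$. It sends $\chi^\Lambda$ to $\prod_\gamma s_{\lambda^\gamma}$, see \cite[Chapter I, Appendix B]{M}. Define
$$
h_m^\rho(\sigma)=\prod_B\rho(c_B),\qquad\sigma\in G_m .
$$
Then $h_m^\gamma$ and $h_m^{-\gamma}$ correspond to $h_m$ and $(-1)^me_m$ in the factor $\gamma$. By the Pieri rules, for $\varphi$ on $G_M$,
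\begin{equation}\label{pieri}
(h_m^\rho)^\perp\,\Pi^\kappa\varphi=0\qquad\text{if }\rho\in R,\ m>\kappa_\rho M .
\end{equation}

We need pointwise control of $\Pi^\kappa$. For $K\ge1$ put $\|\varphi\|_{(K)}=\max_\sigma K^{-\ell(\sigma)}|\varphi(\sigma)|$.

\begin{lem}\label{bernstein}
Given $\kappa$ and $K$, there is $K'$ such that the following holds for all $M\ge2$ and all class functions $\varphi$ on $G_M$.

{\rm(a)} We have $\|\Pi^\kappa\varphi\|_{(K')}\le M^{K'}\|\varphi\|_{(K)}$, and
$$
\varphi-\Pi^\kappa\varphi=\sum_{\rho\in R}\ \sum_{\kappa_\rho M<m\le M}h_m^\rho\circ\psi_{\rho,m}
\quad\text{with}\quad\|\psi_{\rho,m}\|_{(K')}\le M^{K'}\|\varphi\|_{(K)}.
$$

{\rm(b)} $\displaystyle\|\varphi-\Pi^\kappa\varphi\|_{(K')}\le M^{K'}\max_{\rho\in R,\ m>\kappa_\rho M}\|(h_m^\rho)^\perp\varphi\|_{(K)}$.
\end{lem}
\begin{proof}
The Bernstein operator $\mathsf B_m=\sum_{j\ge0}(-1)^jh_{m+j}e_j^\perp$ sends $s_\mu$ to $s_{(m,\mu)}$, see \cite[I.5, Example 29]{M}. This is zero if $m\in\{\mu_i-i\}$. Otherwise it is $\pm s_\lambda$, where $\{\lambda_i-i+1\}=\{m\}\cup\{\mu_i-i\}$. Hence $\mathsf B_m\mathsf B_m^*$ is the projection onto the span of those $s_\lambda$ for which $m\in\{\lambda_i-i+1\}$. The involution $s_\lambda\mapsto(-1)^{|\lambda|}s_{\lambda'}$ gives the same statement for columns. Put
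$$
\mathsf B_m^\rho=\sum_{j\ge0}h^\rho_{m+j}\circ(h_j^{-\rho})^\perp,\qquad
\mathcal N=\sum_{\rho\in R}\ \sum_{m>\kappa_\rho M}\mathsf B_m^\rho(\mathsf B_m^\rho)^* .
$$
In degree $M$ the operator $\mathcal N$ is diagonal in the basis $\chi^\Lambda$. Its eigenvalues are integers between $0$ and $\sum_\rho1/\kappa_\rho$, and its kernel is the range of $\Pi^\kappa$. So $1-\Pi^\kappa$ is a polynomial in $\mathcal N$ that has no constant term and does not depend on $M$.

Expanding, we write $1-\Pi^\kappa$ as a combination, with bounded coefficients, of $M^{O(1)}$ products. Each product has boundedly many factors $h_j^{\pm\rho}\circ$ and $(h_j^{\pm\rho})^\perp$, with $j\le M$. The first operator applied is some $(h_m^\rho)^\perp$ with $\rho\in R$ and $m>\kappa_\rho M$, and the last is some $h_m^\rho\circ$ with the same restrictions. Finally,
\begin{equation}\label{tame}
\|h_j^\rho\circ\psi\|_{(K+|G|)}\le\|\psi\|_{(K)},\qquad
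\|(h_j^\rho)^\perp\psi\|_{(K)}\le(j+1)^{K|G|}\|\psi\|_{(K)},
\end{equation}
because $|\rho|\le|G|$ and $\E_{\tau\in G_j}a^{\ell(\tau)}=(a)_j/j!\le(j+1)^a$ for $a\ge1$. Both claims follow.
\end{proof}

\section{Transfer of class functions to the integers}\label{transfer}
\subsection{A majorant}
Put $L=\log x$ and $u_n=\log n/L$, and let $u$ denote the function $n\mapsto u_n$. We use three classical facts.
\begin{itemize}
\item The Chebotarev theorem \cite{LO}: the number of primes $p\le y$ with $c_p=c$ is $\frac{|c|}{|G|}\operatorname{li}(y)+O(ye^{-c_0\sqrt{\log y}})$, for some $c_0>0$.
\item Wirsing's theorem \cite{W}, which together with the preceding fact gives $S(y)\sim C_f\,y(\log y)^{t-1}$ with $C_f>0$.
\item The inequality \cite[Theorem 01]{HT}: if $h\ge0$ is multiplicative, $\sum_{p\le y}h(p)\log p\le C_1y$ for all $y$, and $\sum_p\sum_{j\ge2}h(p^j)p^{-j}\log p^j\le C_2$, then
$$
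\sum_{n\le x}h(n)\le(C_1+C_2+1)\frac xL\sum_{n\le x}\frac{h(n)}n .
$$
\end{itemize}

Call $p$ \emph{exceptional} if it ramifies or if $f(p)\ne z(c_p)$. Let $n^\flat$ be the product of the nonexceptional primes that divide $n$ exactly once. For $K\ge1$ and $\theta\ge2$, define a multiplicative function $H=H_{K,\theta}\ge0$ by
$$
H(p)^2=|f(p)|^2+K\min(1,\theta u_p)
$$
for nonexceptional $p$, and by $H(p^j)=p^{1/10}(j+1)^K$ on all other prime powers. Call an arithmetic function $A$, which may depend on $x$, \emph{thin} if
$$
|A(d)|\le C\prod_{p^j\|d}(j+1)^Cu_p\qquad(d\le x)
$$
with $C$ independent of $x$. The convolution of two thin functions is thin.

\begin{lem}\label{majorant}
{\rm(a)} There is $C=C(K)$ such that $\|H_{K,\theta}\|_x\le C\theta^C$ for all $x,\theta\ge2$. Moreover $(1-u)H_{K,2}\approx0$.

{\rm(b)} Let $A$ be thin. Then for some $H=H_{K,2}$ and all $n\le x$ we have $(f*A)(n)=O(H(n))$, and
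$$
(f*A)(n)=\sum_{d\mid n^\flat}f(n/d)A(d)+O\bigl(H(n)/L\bigr).
$$
The same holds with $|f|^2$ and $H^2$ in place of $f$ and $H$.
\end{lem}
\begin{proof}
(a) We have $\sum_{p\le x}\min(1,\theta u_p)/p\le\log\theta+O(1)$. So the Euler product gives $\sum_{n\le x}H(n)^2/n\ll_K\theta^KL^t$, and the inequality above gives the first claim. For the second, $1-u_n\le\eps$ when $n>x^{1-\eps}$, while the smaller $n$ contribute $O(x^{1-\eps}L^t)=o(S(x))$.

(b) The sum $\sum_{d\mid n}|f(n/d)A(d)|$ is at most a constant times a product of local factors. The factor at $p\mid n^\flat$ is $|f(p)|+O(u_p)$, and the factor at any other $p^j\|n$ is $(j+1)^{O(1)}$. A term with $d\nmid n^\flat$ contains in addition a factor $u_p\le10p^{1/10}/L$ with $p\mid n/n^\flat$. The argument for $|f|^2$ is identical.
\end{proof}

\subsection{Kernels}
A \emph{configuration} is an unordered list $(v,c)=\{(v_1,c_1),\dots,(v_\ell,c_\ell)\}$ with $v_i>0$, $c_i\in G_*$ and $|v|=\sum v_i\le1$. On configurations with $\ell\ge1$ points we use the measure
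$$
d\fm=\frac1{\ell!}\prod_{i=1}^\ell\frac{|c_i|}{|G|}\,\frac{dv_i}{v_i}.
$$
A \emph{kernel} is a continuous function $\Psi$ of a nonempty configuration that vanishes for large $\ell$ and is $O(\prod v_i)$. It defines a thin arithmetic function: $\Psi(d)=\Psi(\{(u_p,c_p)\}_{p\mid d})$ for squarefree $1<d\le x$, and $\Psi(d)=0$ otherwise.

\begin{lem}\label{mean}
For every kernel $\Psi$,
$$
\lim_{x\to\infty}\frac1{S(x)}\sum_{n\le x}(|f|^2*\Psi)(n)=\int\Psi\,(1-|v|)^{t-1}\,d\fm .
$$
\end{lem}
\begin{proof}
The left side is the limit of $\sum_d\Psi(d)S(x/d)/S(x)$. For $d\le x^{1-\eps}$ we have $S(x/d)/S(x)\sim(1-u_d)^{t-1}/d$ uniformly. The measures $\sum_{p\le x,\,c_p=c}(u_p/p)\,\delta_{u_p}$ converge weakly to $\frac{|c|}{|G|}dv$ on $[0,1]$, and the diagonals in their products have vanishing mass. So these $d$ give the integral over $|v|\le1-\eps$.

Chebyshev's bound gives $\sum_{d\le y}|\Psi(d)|\ll y/L$ for $y\le x$. Hence the other $d$ contribute
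$$
\ll\frac{x}{LS(x)}\sum_{n\le x^\eps}\frac{|f(n)|^2}{n}\ll\eps^t+o(1).
$$
Let $\eps\to0$.
\end{proof}

\subsection{The transfer operator}
Let $\varphi$ be a class function on $G_M$. Let $w$ be a bounded continuous symmetric function on $\{y\in(0,\infty)^M:|y|\le1\}$. Put $y_B=\sum_{i\in B}y_i$, and let $\sigma\cdot y$ be the configuration $\{(y_B,c_B)\}$, where $B$ runs over the cycles of $\sigma$. Define the kernel
\begin{equation}\label{kernel}
\Psi_{\varphi,w}(v,c)=\sum_{\substack{k_1+\dots+k_\ell=M\\ k_i\ge1}}M!\prod_{i=1}^\ell\frac{v_i^{k_i}}{k_i!}\ \varphi(k,c)\,\overline w(k,v).
\end{equation}
Here $\overline w(k,v)$ is the mean of $w$ when each $v_i$ is broken uniformly at random into $k_i$ pieces. For every bounded Borel function $\Phi$ of a configuration,
\begin{equation}\label{push}
\int\Phi\,\Psi_{\varphi,w}\,d\fm=M!\int w(y)\,\E_\sigma\bigl[\varphi(\sigma)\Phi(\sigma\cdot y)\bigr]\,dy .
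\end{equation}
Indeed, the cycles of a uniform $\sigma$, listed in random order, have lengths $k$ and types $c$ with probability $\frac1{\ell!}\prod\frac{|c_i|}{|G|k_i}$. The image of $dy$ is then $\prod v_i^{k_i-1}dv_i/(k_i-1)!$.

The \emph{transfer} of $\varphi$ with weight $w$ is the arithmetic function
$$
\cL(\varphi,w)=f*\Psi_{\varphi,w}.
$$
For $w=1$ we write $\Psi_\varphi$ and $\cL\varphi$.

\begin{prop}\label{contraction}
Let $Y$ have the probability density $(t)_M(1-|y|)^{t-1}$. Then
$$
\limsup_{x\to\infty}\|\cL(\varphi,w)\|_x^2\le\|\varphi\|_M^2\;\E|w(Y)|^2 .
$$
\end{prop}
\begin{proof}
By the Cauchy--Schwarz inequality, $|\Psi_{\varphi,w}|^2\le\Psi_{1}\,\Psi_{|\varphi|^2,|w|^2}$. By the multinomial theorem, $\sum_{d\mid n}\Psi_1(d)=(\sum_{p\mid n}u_p)^M\le1$ for $n\le x$. A second application of the Cauchy--Schwarz inequality gives
$$
|\cL(\varphi,w)|^2\le|f|^2*\Psi_{|\varphi|^2,|w|^2}.
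$$
Now use Lemma \ref{mean} and \eqref{push}, which extends to $\Phi=(1-|v|)^{t-1}$ by monotone convergence.
\end{proof}

\begin{prop}\label{shape}
If $n\le x$ is chosen with probability $|f(n)|^2/S(x)$, then the law of $\sh n$ converges weakly to $PD_z$. For every statistic $V$,
$$
\lim_{x\to\infty}\|F_V\|_x=\|\zeta_V\|,\qquad
\lim_{M\to\infty}\limsup_{x\to\infty}\|F_V-\cL\phi_M\|_x=0 .
$$
\end{prop}
\begin{proof}
Let $U$ be a class function on $G_M$. The sum $\sum_{d\mid n^\flat}\Psi_U(d)$ is the contribution to $u_n^M\widehat U(\sh n)$ of the samples that fall on the primes of $n^\flat$. The remaining contribution is $O(u_{n/n^\flat})$, and $|f(n)|u_{n/n^\flat}\ll H_{K,2}(n)/L$ for suitable $K$. For $d\mid n^\flat$ we have $f(n/d)\Psi_{U\xi_M}(d)=f(n)\Psi_U(d)$. So Lemma \ref{majorant} gives
\begin{equation}\label{sampling}
\cL(U\xi_M)\approx F_{\widehat U}.
\end{equation}
The same argument with $|f|^2$ and $|\xi_M|^2$, followed by Lemma \ref{mean} and \eqref{push}, gives
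$$
\frac1{S(x)}\sum_{n\le x}|f(n)|^2\,\widehat U(\sh n)\longrightarrow\frac{M!}{(t)_M}\E_\sigma\bigl[U|\xi_M|^2\bigr]=\int\widehat U\,dPD_z .
$$
This proves the weak convergence, and with it the first limit. By \eqref{sampling} and Jensen's inequality,
$$
\lim_{x\to\infty}\|F_V-\cL\phi_M\|_x^2=\int|V-\widehat{V_M}|^2\,dPD_z\le\E|V(\eta)-V_M(\sigma_M)|^2 ,
$$
and the right side tends to zero.
\end{proof}

\section{Construction of sieve weights}\label{upper}
From now on $\eps>0$ is so small that $2\eps<\kappa_\rho<1-\eps$ for all $\rho\in R$.

\begin{prop}\label{weights}
Given $K$, there is $c_1>0$ such that the following holds for all large $M$. If $\rho\in R$, $(\kappa_\rho+\eps)M<m\le M$, and $\psi$ is a class function on $G_{M-m}$, then
$$
\limsup_{x\to\infty}\dist_x\bigl(\cL(h_m^\rho\circ\psi),\cT_x\bigr)\le e^{-c_1M}\|\psi\|_{(K)} .
$$
\end{prop}
\begin{proof}
Assume $\|\psi\|_{(K)}=1$, and put $j=M-m$. If $j=0$, let $\Psi_\psi$ be the function supported at $d=1$ with value $\psi$. Set
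$$
A=f*\Psi_\psi*b_{-\rho},\qquad
F(n)=\binom Mm\sum_{d\mid n}A(d)\,(1-u_d)^m\,b_\rho(n/d).
$$

\emph{Step 1: $F\approx\cL(h_m^\rho\circ\psi)$.} Let $\Theta_i=b_{-\rho}*(b_\rho u^i)$. The generating function $\sum_i\Theta_iy^i/i!=b_{-\rho}*(b_\rho e^{yu})$ is multiplicative. Its value at an unramified prime is $\rho(c_p)(e^{yu_p}-1)$. For $|y|\le1$, its value at any $p^a\le x$ is at most $(a+1)^{O(1)}u_p$ in modulus. Hence each $\Theta_i$ is thin, and $\Theta_m=\Psi_{h_m^\rho}$ on squarefree integers without exceptional prime factors.

By \eqref{kernel}, $\Psi_{h_m^\rho\circ\psi}=\binom Mm\Psi_\psi*\Psi_{h_m^\rho}$ on squarefree integers. Lemma \ref{majorant} now gives
$$
\cL(h_m^\rho\circ\psi)\approx\binom Mm f*\Psi_\psi*\Theta_m .
$$
Since $1-u_d=(1-u_n)+u_{n/d}$, we also have
$$
F=\binom Mm\sum_{i=0}^m\binom mi(1-u)^{m-i}\,(f*\Psi_\psi*\Theta_i).
$$
The terms with $i<m$ are $\approx0$ by the same lemma.

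\emph{Step 2: truncation.} Put $\kappa_1=\kappa_\rho+\eps/2$. Fix a smooth function $\chi$ with $\chi(v)=0$ for $v\le1-\kappa_1$ and $\chi(v)=1$ for $v\ge1-\kappa_\rho$. Let
$$
W(v)=\chi(v)(1-v)_+^m,\qquad
F^\sharp(n)=\binom Mm\sum_{d\mid n}A(d)\,W(u_d)\,b_\rho(n/d).
$$
Then $F-F^\sharp\in\cT_x$, so it suffices to bound $\|F^\sharp\|_x$.

For fixed $r$ and large $M$, the function $e^{Mv}(1-v)^{m-r}$ decreases on $[1-\kappa_1,1]$. Apply Fourier inversion to $e^{Mv}W(v)$ and integrate by parts $r$ times. With $s=M+i\tau$ we obtain
$$
W(v)=\int_{\mathbb R}\widetilde W(\tau)e^{-sv}\,d\tau,\qquad
|\widetilde W(\tau)|\ll_r\frac{M^r}{(1+|\tau|)^r}\,e^{(1-\kappa_1)M}\kappa_1^m .
$$
Therefore
$$
F^\sharp=\binom Mm\int\widetilde W(\tau)\ (fe^{-su})*\bigl((b_{-\rho}e^{-su})*b_\rho\bigr)*(\Psi_\psi e^{-su})\,d\tau .
$$
The first factor in the convolution is bounded by $|f|$. The second is multiplicative, is at most $(a+1)^{O(1)}$ at $p^a$, and equals
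$$
\rho(c_p)(1-e^{-su_p})=O\bigl(\min(1,|s|u_p)\bigr)
$$
at an unramified prime. For the third, \eqref{kernel} gives
$$
|\Psi_\psi(d)|e^{-Mu_d}\le\frac{j!}{M^j}\,e^{-Mu_d}\prod_{p\mid d}K(e^{Mu_p}-1)\le\frac{j!}{M^j}\prod_{p\mid d}K\min(1,Mu_p).
$$
So the convolution is bounded by $j!M^{-j}H_{K_1,|s|}$, with $K_1$ independent of $M$, $m$ and $\tau$. Use Lemma \ref{majorant}(a), and choose $r>C(K_1)+1$. This gives
$$
\|F^\sharp\|_x\le M^{O(1)}\binom Mm\frac{j!}{M^j}\,e^{(1-\kappa_1)M}\kappa_1^m
=M^{O(1)}\,\frac{M!\,e^M}{M^M}\cdot\frac{e^{-\kappa_1M}(\kappa_1M)^m}{m!}.
$$
The first fraction on the right is $O(\sqrt M)$. The second is the probability that a Poisson variable of mean $\kappa_1M$ equals $m$. It is exponentially small, since $m>(\kappa_1+\eps/2)M$.
\end{proof}

\section{Construction of sequences orthogonal to sieve weights}\label{lower}
\subsection{Copies of a wreath product in the integers}
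\begin{prop}\label{blocks}
Let $\psi$ be a class function on $G_N$ such that $(h_m^\rho)^\perp\psi=0$ whenever $\rho\in R$ and $m>(\kappa_\rho-\eps)N$. Let $w$ be continuous and symmetric, with compact support in
\begin{equation}\label{rigid}
\Bigl\{y\in(0,\infty)^N:\ |y|<1,\ \sum_i|y_i-1/N|<\eps\Bigr\}.
\end{equation}
Then $\dist_x(\cL(\psi,w),\cT_x^\perp)\to0$ as $x\to\infty$.
\end{prop}
\begin{proof}
Constants in this proof may depend on $N$, $\psi$ and $w$. Choose $\eps_0>0$ such that $y_i\ge2\eps_0$ on the support of $w$. Put $I(v)=(e^{-1/L}x^v,x^v]$, and let $\cP(v,c)$ be the set of primes $p\in I(v)$ with $c_p=c$. By the Chebotarev theorem, uniformly for $\eps_0\le v\le1$,
\begin{equation}\label{cheb}
|\cP(v,c)|\sim\frac{|c|}{|G|}\,\frac{x^v}{vL^2}.
\end{equation}

\emph{Step 1: exact orthogonality.} Let $n_0\ge1$, and let $y$ lie in the support of $w$. Call $(n_0,y)$ \emph{admissible} if $n_0x^{|y|}\le x$, and the intervals $I(y_B)$, over all nonempty $B\subseteq\{1,\dots,N\}$, are pairwise disjoint and contain no prime factor of $n_0$. For each $B$ and $c$ choose a prime $p_{B,c}\in\cP(y_B,c)$. For $\sigma\in G_N$ put
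$$
n_\sigma=\prod_{B\text{ a cycle of }\sigma}p_{B,c_B}.
$$
If $(n_0,y)$ is admissible, then $n_0n_\sigma\le x$, and $n_\sigma$ is squarefree and coprime to $n_0$. We claim that for large $x$,
\begin{equation}\label{exact}
\E_\sigma\,\psi(\sigma)\,\overline{F(n_0n_\sigma)}=0\qquad\text{for all }F\in\cT_x .
\end{equation}

It suffices to take $F=\nu*b_\rho$ with $\nu$ supported on $[1,x^{1-\kappa_\rho}]$. Then
$$
F(n_0n_\sigma)=\sum_{d\mid n_0}b_\rho(n_0/d)\sum_A\nu(d\,n_{\sigma|_A})\,h^\rho_{|A^c|}(\sigma|_{A^c}),
$$
where $A$ runs over all unions of cycles of $\sigma$. A nonzero term has $y_A\le1-\kappa_\rho+N/L^2$. Since the support of $w$ is compact in \eqref{rigid}, this forces $|A^c|>(\kappa_\rho-\eps)N$ for large $x$. Fix $d$, $A$ and $\sigma|_A$. The sum over $\sigma|_{A^c}$ in \eqref{exact} is then a multiple of $((h^\rho_{|A^c|})^\perp\psi)(\sigma|_A)$, which is zero. This proves the claim.

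\emph{Step 2: superposition.} Let the primes $p_{B,c}$ be independent and uniformly distributed, and let $\E$ denote the average over them and over $\sigma$. Put
$$
g_{n_0}(d)=N!\int_{(n_0,y)\text{ admissible}}x^{|y|}\,w(y)\,\E\bigl[\psi(\sigma)\mathbf 1_{n_\sigma=d}\bigr]\,dy,
\qquad g(n)=\sum_{n_0d=n}f(n_0)g_{n_0}(d).
$$
By \eqref{exact}, $g\in\cT_x^\perp$. We show that $g\approx f*\Psi$, where $\Psi=\Psi_{\psi,w}$.

Let $g_*(d)$ be the same integral taken over all $y$. For squarefree $d=p_1\cdots p_\ell$, formulas \eqref{push} and \eqref{cheb} give
$$
g_*(d)=L^{2\ell}\int_{\prod_i[u_{p_i},\,u_{p_i}+L^{-2})}(1+o(1))\,\Psi\bigl(\{(v_i,c_{p_i})\}\bigr)\,dv=\Psi(d)+o(1).
$$
This is uniform in $d$, because $\Psi$ is continuous with compact support. The same computation with $|\psi|$ and $|w|$ shows that $g_*(d)$ and $g_{n_0}(d)$ are $O(1)$ for all $d$.

Call $d>1$ \emph{rough} if its prime factors exceed $x^{\eps_0}$. The functions $g_*$, $g_{n_0}$ and $\Psi$ are supported on rough numbers. For $X\le x$ there are $O(X/L)$ rough numbers up to $X$, and $O(Xx^{-\eps_0})$ of them are not squarefree.

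Suppose that an inadmissible $y$ contributes to $g_*(d)$ for some $d\le x/n_0$. Then $x^{|y|}\ll x/n_0$, and $y$ lies in one of $O(1)$ slabs of width $O(L^{-2})$. These slabs are the neighbourhoods of the hyperplanes $|y|=1-u_{n_0}$, $y_B=y_{B'}$, and $y_B=u_p$ with $p\mid n_0$, $p>x^{\eps_0}$. So all such $y$ contribute a total mass $O(x/(n_0L^2))$. Altogether, uniformly in $n_0\le x$,
$$
\sum_{d\le x/n_0}|g_{n_0}(d)-\Psi(d)|^2\ll\sum_{d\le x/n_0}|g_{n_0}(d)-\Psi(d)|=o\Bigl(\frac x{n_0L}\Bigr).
$$
An integer $n\le x$ has $O(1)$ rough divisors. Hence
$$
\sum_{n\le x}|g(n)-(f*\Psi)(n)|^2=o\Bigl(\frac xL\sum_{n_0\le x}\frac{|f(n_0)|^2}{n_0}\Bigr)=o(S(x)).\qedhere
$$
\end{proof}

\subsection{Refinement by canonical projections}
Proposition \ref{blocks} needs nearly equal $y_i$, whereas Proposition \ref{shape} concerns the weight $w=1$. We connect the two by lifting a function on $G_M$ to a much larger group $G_N$. After the canonical projection, nearly equal pieces of $G_N$ merge into pieces of almost uniformly distributed sizes.

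\begin{prop}\label{refine}
Fix $K$. For each $M\ge2$, let $\varphi=\varphi^{(M)}$ be a class function on $G_M$ with $\|\varphi\|_M\le K$ and $\|\varphi\|_{(K)}\le M^K$. Assume that $(h_m^\rho)^\perp\varphi=0$ for $\rho\in R$ and $m>(\kappa_\rho-2\eps)M$. Then
$$
\lim_{M\to\infty}\limsup_{x\to\infty}\dist_x(\cL\varphi,\cT_x^\perp)=0 .
$$
\end{prop}
\begin{proof}
In this proof $o(1)$ refers to $M\to\infty$, and constants do not depend on $M$. Put $N=M^{10}$.

\emph{Step 1: the lift.} For $\sigma\in G_N$ and $J\subseteq\{1,\dots,N\}$, let $\sigma_J$ be obtained by removing the points outside $J$ with canonical projections. Let $J$ be a uniformly random subset of size $M$, and define
$$
\widetilde\varphi(\sigma)=\E_J\bigl[\varphi(\sigma_J)\,\mathbf 1\{J\text{ meets every cycle of }\sigma\}\bigr].
$$
Let $\rho\in R$ and $m>(\kappa_\rho-\eps)N$. To compute $(h_m^\rho)^\perp\widetilde\varphi$ we average over an element $\tau$ of the wreath product on a fixed set $A$ of size $m$.

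Fix $J$, and condition on the event that $J$ meets every cycle of $\tau$. Then $\tau_{J\cap A}$ is uniformly distributed, and $h_m^\rho(\tau)=h^\rho_{|J\cap A|}(\tau_{J\cap A})$. So $J$ contributes zero when $|J\cap A|>(\kappa_\rho-2\eps)M$. By Hoeffding's inequality for sampling without replacement, the other $J$ have probability at most $e^{-2\eps^2M}$. Estimating their contribution as in \eqref{tame}, we get
$$
\|(h_m^\rho)^\perp\widetilde\varphi\|_{(K)}\le M^{O(1)}e^{-2\eps^2M}.
$$
Write $\widetilde\varphi=\psi+\psi'$, where $\psi=\Pi^{\kappa-\eps}\widetilde\varphi$. By \eqref{pieri}, $\psi$ satisfies the hypothesis of Proposition \ref{blocks}. By Lemma \ref{bernstein}(b),
\begin{equation}\label{small}
\|\psi'\|_{(K')}\le M^{O(1)}e^{-2\eps^2M}.
\end{equation}

\emph{Step 2: the weight.} Fix an integer $r>16/\eps^2$. Let $Z=(Z_1,\dots,Z_N)$ have the Dirichlet distribution with all parameters equal to $r$. Let $D_r$ be its density with respect to the uniform probability measure on the simplex. Represent $Z$ by independent gamma variables $\Gamma_i$ of shape $r$. The law of large numbers shows that $\sum|Z_i-1/N|$ tends in probability to $\E|\Gamma_1/r-1|\le r^{-1/2}<\eps/4$. Also, the variable $|Y|$ of Proposition \ref{contraction} has the beta distribution with parameters $M,t$, and so tends to $1$ in probability.

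We can therefore choose continuous cutoffs $0\le\chi_1,\chi_2\le1$ with the following properties. The function $\chi_1$ has compact support in $(1-\eps/2,1)$. The function $\chi_2$ is symmetric, with compact support in the part of the open simplex where $\sum|Z_i-1/N|<\eps/2$. Finally, $\E\chi_1(|Y|)\to1$ and $\E\chi_2(Z)\to1$. For $y=sZ$ with $s=|y|$, put
$$
w(y)=s^{M-N}\chi_1(s)\,\chi_2(Z)\,D_r(Z).
$$
This weight has compact support in \eqref{rigid}, and
\begin{equation}\label{polar}
N!\,w(y)\,dy=Ns^{M-1}\chi_1(s)\,ds\cdot\chi_2(Z)\Prob(dZ).
\end{equation}
By Proposition \ref{blocks}, $\dist_x(\cL(\psi,w),\cT_x^\perp)\to0$ as $x\to\infty$. It remains to show that $\cL(\psi',w)$ and $\cL(\widetilde\varphi,w)-\cL\varphi$ are small.

\emph{Step 3: the error term.} If $\sigma$ has cycle lengths $k$, the sums of $Z$ over its cycles have the Dirichlet distribution with parameters $rk_i$. Put $U_i=v_i/|v|$. From \eqref{push} and \eqref{polar} we find
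$$
|\Psi_{\psi',w}(v,c)|\le\chi_1(|v|)\,|v|^M\,r^{\ell-1}\sum_k(rN)!\prod_i\frac{U_i^{rk_i}}{(rk_i)!}\ |\psi'(k,c)| .
$$
Without the factor $|\psi'|$, the sum is at most the probability that $rN$ independent trials with probabilities $U_i$ produce all $\ell$ outcomes. This is at most $\prod_i\min(1,rNU_i)$. On the support of $\chi_1$ we have $U_i\le2v_i$. Hence
$$
|\cL(\psi',w)|\le\|\psi'\|_{(K')}\,H_{K'',2rN}
$$
with $K''$ independent of $M$. By \eqref{small} and Lemma \ref{majorant}(a), $\|\cL(\psi',w)\|_x=o(1)$ uniformly in $x$.

\emph{Step 4: the main term.} Apply \eqref{push} to $\widetilde\varphi$ and $w$. By symmetry we may take $J=\{1,\dots,M\}$. This set meets every cycle of a uniform $\sigma\in G_N$ with probability $M/N$. On that event, $J$ cuts the cycles into $M$ arcs. The element $\sigma_J$ is then uniform in $G_M$ and independent of the arcs, and the lengths of the arcs form a uniform composition $(k_1,\dots,k_M)$ of $N$. Moreover $\sigma\cdot y=\sigma_J\cdot y'$, where $y'$ lists the sums of $y$ over the arcs.

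Let $U=(U_1,\dots,U_M)$ list the sums of $Z$ over the arcs. Let $Q$ be the density of $U$ with respect to the uniform probability measure $dU$ on the simplex. Let $Q'\le Q$ be the density obtained after weighting by $\chi_2(Z)$. Both are bounded, continuous and symmetric. Since $M!\,dy'=Ms^{M-1}ds\,dU$, formula \eqref{polar} gives
$$
\Psi_{\widetilde\varphi,w}=\Psi_{\varphi,w'},\qquad w'(y')=\chi_1(|y'|)\,Q'(y'/|y'|).
$$
By Proposition \ref{contraction}, it suffices to prove that $\E|w'(Y)-1|^2\to0$. The vector $Y/|Y|$ is uniform and independent of $|Y|$. So $\E w'(Y)=\E\chi_1(|Y|)\,\E\chi_2(Z)\to1$, and we need only show that
\begin{equation}\label{chi2}
\int Q^2\,dU\le1+o(1).
\end{equation}

Let $X$ be multinomial with $rN-M$ trials and probabilities $U_i$. Averaging the Dirichlet densities with parameters $rk_i$ over all compositions, we get
$$
Q(U)=\frac{\binom{rN-1}{M-1}}{\binom{N-1}{M-1}}\,\Prob\{X_i\equiv-1\ (\mathrm{mod}\ r)\text{ for all }i\}.
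$$
The ratio of binomial coefficients is $(1+o(1))r^{M-1}$. Detecting the congruences by $r$th roots of unity $\zeta_1,\dots,\zeta_M$ gives
$$
Q(U)\le\frac{1+o(1)}r\sum_{\zeta}\Bigl|\sum_i\zeta_iU_i\Bigr|^{rN-M}.
$$
Let $b(U)$ be the number of $i$ with $U_i<M^{-4}$. Exactly $r^{1+b(U)}$ vectors $\zeta$ are constant on the remaining indices. For every other $\zeta$,
$$
\Bigl|\sum_i\zeta_iU_i\Bigr|^2=1-\sum_{i<j}U_iU_j|\zeta_i-\zeta_j|^2\le1-c_rM^{-8}
$$
with $c_r>0$, so these terms contribute at most $r^Me^{-c_rM^2/2}=o(1)$. Thus $Q(U)\le(1+o(1))r^{b(U)}$.

Any $j<M$ coordinates of a uniform $U$ have joint density at most $M^j$. Therefore
$$
\int r^{2b(U)}dU\le\sum_j\binom Mj(r^2-1)^jM^{-3j}\le(1+r^2M^{-3})^M=1+o(1).
$$
This proves \eqref{chi2} and the proposition.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}
We may assume $|V|\le1$. Then $\|\phi_M\|_M\le1$, and $\|\phi_M\|_{(K)}\le1$ for $K=1+\max|z|$. Below, $\mathrm{err}$ denotes a quantity that vanishes when we let $x\to\infty$ and then $M\to\infty$.

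\subsection{The upper bound}
Apply Lemma \ref{bernstein}(a) with $\kappa+\eps$ in place of $\kappa$, and then Proposition \ref{weights}. We obtain
$$
\limsup_{x\to\infty}\dist_x\bigl(\cL(\phi_M-\Pi^{\kappa+\eps}\phi_M),\cT_x\bigr)\le M^{O(1)}e^{-c_1M}.
$$
Propositions \ref{shape} and \ref{contraction} now give
$$
\dist_x(F_V,\cT_x)\le\|\cL\,\Pi^{\kappa+\eps}\phi_M\|_x+\mathrm{err}\le\|\Pi^{\kappa+\eps}\phi_M\|_M+\mathrm{err}.
$$
By Lemma \ref{LLN}, $\limsup_x\dist_x(F_V,\cT_x)^2\le P_V\{\omega\le\kappa+\eps\}$. Let $\eps\to0$.

\subsection{The lower bound}
By Lemma \ref{bernstein}(a) and \eqref{pieri}, Proposition \ref{refine} applies to $\varphi=\Pi^{\kappa-2\eps}\phi_M$. Together with Propositions \ref{shape} and \ref{contraction}, it gives
$$
\dist_x(F_V,\cT_x^\perp)\le\|\phi_M-\varphi\|_M+\mathrm{err}.
$$
Both $\|F_V\|_x$ and $\|\phi_M\|_M$ tend to $\|\zeta_V\|$. Hence
\begin{align*}
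\dist_x(F_V,\cT_x)^2&=\|F_V\|_x^2-\dist_x(F_V,\cT_x^\perp)^2\\
&\ge\|\phi_M\|_M^2-\|\phi_M-\varphi\|_M^2-\mathrm{err}=\|\varphi\|_M^2-\mathrm{err}.
\end{align*}
By Lemma \ref{LLN}, $\liminf_x\dist_x(F_V,\cT_x)^2\ge P_V\{\omega<\kappa-2\eps\}$. Let $\eps\to0$. \qed

\section{Explicit formulas}\label{formulas}
\subsection{The spectral measure of $f$}
Let $V=1$, and put
$$
a_\gamma=\frac1{|G|}\sum_{g\in G}z(g)\overline{\gamma(g)},\qquad\text{so that}\quad t=\sum_\gamma|a_\gamma|^2 .
$$
The squared norms of the components of $\xi_M$ form the multiple $z$-measure of \cite[Theorem 8.1]{S}; the formula extends by continuity to all $z\ne0$. Under it the sizes $|\lambda^\gamma|$ are Dirichlet-multinomial with parameters $|a_\gamma|^2$. Given the sizes, the diagrams are independent and follow the $z$-measures with parameters $a_\gamma$. Consequently the spectral measure is the law of
\begin{equation}\label{law}
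(\alpha^\gamma,\beta^\gamma)=\pi^\gamma\cdot\bigl(\alpha(\gamma),\beta(\gamma)\bigr).
\end{equation}
Here $(\pi^\gamma)$ is Dirichlet with parameters $|a_\gamma|^2$, the pair $(\alpha(\gamma),\beta(\gamma))$ has the spectral $z$-measure $P_{a_\gamma}$ on $\Omega$, and all these variables are independent. Components with $a_\gamma=0$ vanish. This is \cite[Theorem 10.2]{S}, in which the measures $P_{z_l}$ should be read as $P_{a_l}$.

We use the following properties of $P_a$. For $a\notin\mathbb Z$ see \cite[Theorems II, III, V and Section 13]{BO}, and for $a\in\mathbb Z$ see \cite[Sections 3.4 and 4.1]{O}.
\begin{itemize}
\item If $a\notin\mathbb Z$, the first correlation measure has a density, and $\alpha_1>0$ almost surely. If $s$ is an independent gamma variable of shape $|a|^2$, then $\Prob\{s\alpha_1\le\tau\}=\det(1-K^a)_{L^2(\tau,\infty)}$. Here $K^a$ is the Whittaker kernel on $(0,\infty)$ with parameters $a,\bar a$.
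\item If $a$ is a positive integer, $P_a$ is absolutely continuous on the simplex $\alpha_1+\dots+\alpha_a=1$. The measure $P_{-a}$ is obtained by interchanging $\alpha$ and $\beta$.
\end{itemize}
In particular, under \eqref{law} no $\omega_\rho$ has an atom in $(0,1)$.

\subsection{Whittaker determinants}
Let $D(\kappa)$ be the probability that $\omega\le\kappa$ under \eqref{law}. It is defined for all $\kappa\in(0,\infty)^R$.

\begin{cor}\label{explicit}
For every $\kappa\in(0,1)^R$ we have $\dist_x(f,\cT_x)^2\to D(\kappa)$. If $R\subseteq G^*$ and $a_\gamma\notin\mathbb Z$ for $\gamma\in R$, then for all $\tau\in(0,\infty)^R$,
$$
\int_0^\infty D(\tau/s)\,\frac{s^{t-1}e^{-s}}{\Gamma(t)}\,ds=\prod_{\gamma\in R}\det\bigl(1-K^{a_\gamma}\bigr)_{L^2(\tau_\gamma,\infty)} .
$$
\end{cor}
\begin{proof}
The first claim is Theorem \ref{main} together with the absence of atoms. For the second, let $s$ be an independent gamma variable of shape $t$. Then the variables $s\pi^\gamma$ are independent gamma variables of shapes $|a_\gamma|^2$.
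\end{proof}

For trivial $G$ and $f=d_z$, the limit of \eqref{problem} is thus $P_z\{\alpha_1\le1-\delta\}$. For example, $P_2$ has density proportional to $(\alpha_1-\alpha_2)^2$, and the limit for $d_2$ is $(1-2\delta)_+^3$.

The indicator function of sums of two squares is Frobenian for the field $\mathbb Q(i)$, and both parameters $a_\gamma$ equal $1/2$. Allow divisor sums of level $x^\delta$, with and without a twist by the nontrivial character modulo $4$. Then the limit is
$$
\Prob\bigl\{\pi\alpha_1\le1-\delta,\ (1-\pi)\alpha_1'\le1-\delta\bigr\}.
$$
Here $\pi$ has the beta distribution with parameters $1/4,1/4$, the variables $\alpha_1,\alpha_1'$ come from $P_{1/2}$, and all three are independent. This is the function that appears in \cite{GR}.

\subsection{The parity problem}
\begin{cor}\label{parity}
Let $f$ be Frobenian with parameter $z\ne0$, and let $a=\frac1{|G|}\sum_gz(g)$ be its mean value on the primes. Let $\Delta(\delta)$ be the limit of \eqref{problem}. If $a\in\{0,-1,-2,\dots\}$, then $\Delta(\delta)=1$ for all $0<\delta<1$. Otherwise $\Delta(\delta)\to0$ as $\delta\to1$.
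\end{cor}
\begin{proof}
We have $\Delta(\delta)=\Prob\{\alpha_1^\gamma\le1-\delta\}$, where $\gamma$ is the trivial character and $a_\gamma=a$. By \eqref{law} and the properties listed above, $\alpha_1^\gamma=0$ almost surely in the first case, and $\alpha_1^\gamma>0$ almost surely in the second.
\end{proof}

\end{document}
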